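\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\MSf}{\mathrm{MS}_{\mathit{fin}}}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\nm}[1]{\langle #1\rangle}

\begin{document}
\title{Logical descriptions of regular structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable relational structure is \emph{regular} if it can be defined in the infinite binary tree by monadic second-order formulas. Examples are the prefix-recognizable graphs, and the join-trees and quasi-trees denoted by regular terms. Courcelle proved that each such generalized tree is the unique countable model of a monadic second-order sentence with a finiteness predicate. We prove this for every regular structure, of any arity, and we show that the sentence can be computed. Consequently, the isomorphism problem is decidable for regular structures, and in particular for prefix-recognizable graphs.
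\end{abstract}
\maketitle

\section*{Introduction}

An infinite structure can be described by a finite recipe that builds it, or by a sentence of which it is the only countable model. Thomas \cite{Tho86} proved that the two kinds of description agree for labelled linear orders, when the recipes are regular terms and the sentences are monadic second-order (MS). Courcelle extended this result to join-trees, ordered join-trees and quasi-trees \cite{Cou17}, and then to order-theoretic trees \cite{Cou22}. For trees of unbounded degree, he used the logic $\MSf$, which has a predicate expressing that a set is finite. In each case the isomorphism problem for the regular objects is decidable.

All these objects are \emph{tree-like}: they are defined by MS formulas in a coloured infinite binary tree. For graphs, this means having finite clique-width \cite{Blu06}. We call a structure \emph{regular} if the colouring can be taken regular. These are the \emph{tree-interpretable} structures of Blumensath \cite{Blu04}, and the regular graphs are the prefix-recognizable ones \cite{Blu01}. Our objective is to extend Courcelle's theorem to this whole class.

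\begin{main}
A tree-like structure is regular if and only if it is the unique countable model of an $\MSf$ sentence. For a regular structure, such a sentence can be computed. The isomorphism problem for regular structures is decidable.
\end{main}

Two earlier results go in this direction. Graphs defined by hyperedge replacement equations are characterized by MS sentences with edge set quantifications, and their isomorphism is decidable \cite{Cou89}. Blumensath \cite{Blu04} characterized every regular structure by a sentence of guarded second-order logic with cardinality quantifiers. That logic is undecidable already on the infinite clique, so it yields no algorithm. The isomorphism problem for prefix-recognizable graphs is recorded as open in \cite{KLL10}, and we know of no later solution.

A generalized tree displays its own decomposition, whereas in an arbitrary structure a decomposition must first be defined. We do this by an induction on connectivity. It uses ideas from the theory of rank-width and matroids: the cut-rank function \cite{OS}, the uncrossing of separations into trees, flowers and sequential parts \cite{OSW,CW}, and the contraction of well-connected sets \cite{HO}. Siebertz \cite{Sie} has recently used related ideas to define decompositions of \emph{finite} graphs of bounded clique-width, extending \cite{BGP}. We do not use his theorem. Two further tools are needed here. One is a substitute for cut-rank in higher arities. The other is a method for characterizing a generalized tree whose nodes are sets of elements. Sets of such nodes cannot be quantified, so we cannot guess a structuring as in \cite{Cou17}.

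Section 1 contains definitions and basic facts, and Section 2 defines the connectivity function. In Section 3 we study partitions whose parts are unordered or linearly ordered, and in Section 4 those whose parts are the leaves of a generalized tree. The main theorem is proved in Section 5.

\section{Structures, logic and arrangements}

All structures are finite or countably infinite and have finite relational signatures. The substructure of $S$ induced on $X$ is $S[X]$. Two sets \emph{overlap} if they meet and neither contains the other. A family is \emph{laminar} if no two of its members overlap.

A \emph{formula} is an $\MSf$ formula; we count $\mathit{Fin}(X)$ and $X=\emptyset$ as atomic. The \emph{$m$-type} of a structure is the set of sentences of quantifier depth at most $m$ that it satisfies, and $\equiv_m$ denotes equality of $m$-types. There are finitely many $m$-types, each expressed by a sentence. The \emph{theory} of a structure is the union of its types. Within a family having finitely many theories, the $m$-type determines the theory for all large $m$. We say that $S$ is \emph{$\MSf$-definable} if, for some $m$, every $B\equiv_m S$ is isomorphic to $S$.

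\subsection{Regular structures}

Let $\Delta$ be the set $\{0,1\}^*$ with its two successor relations. A \emph{cone} is a set $w\Delta$. The \emph{first} element of a set of words is its least element for the length-lexicographic order $\lhd$.

\begin{defi}[Tree-like and regular structures]\label{D:reg}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A structure is \emph{tree-like} if, up to isomorphism, its domain and relations are defined in $\Delta$ by MS formulas with set parameters. It is \emph{regular} if the parameters can be taken to be regular languages, equivalently, if none is needed.
\item Let $S$ be regular, with domain $V\subseteq\Delta$. A relation or a family of sets is \emph{definable} if it is defined in $S$ by a formula whose parameters are regular sets. An \emph{expansion} of $S$ is obtained by adding finitely many definable relations.
\end{enumerate}
\end{defi}

Finiteness is MS expressible in $\Delta$, so expansions are regular. We use \emph{Rabin's theorem} (see \cite{Tho90}) in the following form. The theory of a regular structure is decidable, and a formula that is satisfied in it by some sets is satisfied by regular sets, which can be computed.

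\subsection{Cuts and composition}

Let $r\geq2$ bound the arities of $S$, and let $R(a)$ be the atomic type of $a\in V^r$. A \emph{partial tuple in $X$} is a mapping from a subset of $[r]=\{1,\dots,r\}$ to $X$. It is \emph{total} if its domain is $[r]$.

\begin{defi}[Names and contexts]\label{D:names}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Two partial tuples $a,a'$ in $X$ with the same domain are \emph{$X$-equivalent} if $R(a\cup b)=R(a'\cup b)$ for every partial tuple $b$ in $V-X$ with the complementary domain. The \emph{index} of $X$ is the number of equivalence classes.
\item A \emph{naming} of a set $X$ of finite index gives distinct names to these classes. A name indicates the domain of its class, the name of a total tuple $a$ is $R(a)$, and the empty tuple has a fixed name. For sets of bounded index, names come from a fixed finite set. The structure $S\nm X$ has domain $X$ and, for each name, the relation formed by the tuples having that name.
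\item Let $X'\subseteq X$ be named. For $a$ in $X'$ and $b$ in $X-X'$, the name $\beta$ of $a\cup b$ in $X$ depends only on $b$ and on the name $\alpha$ of $a$ in $X'$. The \emph{context} $[X',X]$ has domain $X-X'$ and, for each pair $(\alpha,\beta)$, the (possibly nullary) relation formed by these tuples $b$. We identify $S\nm X$ with $[\emptyset,X]$.
\item The \emph{product} $cd$ of two structures with the signature of contexts has their disjoint union as domain. Its relation $(\alpha,\gamma)$ is the union over $\beta$ of the products of the relation $(\alpha,\beta)$ of $c$ and the relation $(\beta,\gamma)$ of $d$. This operation is associative, and $[X'',X'][X',X]=[X'',X]$.
\end{enumerate}
\end{defi}

Disjoint union and quantifier-free redefinition of relations are compatible with $\equiv_m$, by the usual Ehrenfeucht--Fra\"{\i}ss\'e argument (see \cite{Mak}), which is unaffected by $\mathit{Fin}$. This has the following consequences, referred to as \emph{composition}.
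\begin{enumerate}[label=(C\arabic*)]
\item The $m$-type of a product, possibly with distinguished sets, is determined by those of its factors. So the $m$-types of contexts form a finite semigroup. Replacing $S\nm X$ in $S$ by some $Y\equiv_m S\nm X$, where $m\geq r$, preserves the $m$-type of $S$.
\item If $X$ has index at most $\nu$ and the parameters $\bar W$ vary only outside $X$, the number of sets $\{x\in X\mid\varphi(x,\bar W)\}$ is bounded in terms of $\varphi$ and $\nu$.
\item A family of sets of bounded index in $S$ has bounded index in each expansion. If $S$ is regular, the sets $V\cap w\Delta$ have bounded index.
\end{enumerate}

\begin{lem}\label{L:shape}
Let $S$ be regular. Let fixed formulas define, for each tuple $\bar z$ of elements, a structure $S_{\bar z}$ with domain $X_{\bar z}\subseteq V$. Call $\bar z$ \emph{early} if no word of $X_{\bar z}$ is shorter than a word of $\bar z$. The early tuples fall into finitely many computable classes, within which the structures $S_{\bar z}$ are isomorphic by bijections preserving $\lhd$. Each class is contained in a set of tuples, MS definable in $\Delta$, that all define isomorphic structures.
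\end{lem}

\begin{proof}
Translate the formulas into $\Delta$. If a cone $u\Delta$ contains no $z_i$, then by composition the language $u^{-1}X_{\bar z}$ belongs to a fixed finite set of regular languages. Let $c$ exceed the length of the shortest word of each nonempty one.

Let $\bar z$ be early and let $n$ be the length of its longest word. Only finitely many tuples have $n<c$. Otherwise, let $w_1,\dots,w_l$ be the distinct prefixes of length $n-c$ of the words $z_i$. The cones $w_i\Delta$ cover $X_{\bar z}$, since any other cone at that depth meeting $X_{\bar z}$ would contain an element of $X_{\bar z}$ shorter than $n$.

Record the following finite information: for each $z_i$ in these cones, its cone and its suffix of length at most $c$; and the type, of a large fixed depth, of the rest of $\Delta$ with the $w_i$ and the other $z_i$ distinguished. An MS formula expresses that there exist incomparable words $w_i$, whose cones cover $X_{\bar z}$, with this record. For two tuples with the same record, $w_ix\mapsto w_i'x$ is an isomorphism, by composition. It preserves $\lhd$ if the $w_i$ have equal lengths and so do the $w'_i$.
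\end{proof}

Take for $\bar z$ the first element of a class of a definable equivalence relation. We see that these classes, equipped with any fixed definable relations, have finitely many isomorphism types, and that some regular colouring, constant on each class, determines the type.

\subsection{Arrangements}

An \emph{arrangement} is a countable linear order labelled by a finite alphabet. The \emph{shuffle} of $v_1,\dots,v_s$ is obtained from $\mathbb Q$ by substituting $v_i$ for the points of the $i$-th of $s$ dense sets that partition it.

\begin{thm}[Heilbrunner \cite{Hei}, Thomas \cite{Tho86}]\label{T:HT}
A nonempty arrangement that is the frontier of a regular term is denoted by an expression built from letters by concatenation, $\omega$-power, $\omega^*$-power and shuffle. It is the unique countable model of an MS sentence, computable from the term.
\end{thm}

This theorem applies to every arrangement that is regular in the sense of Definition~\ref{D:reg}. To see this, split the arrangement at its $\lhd$-first element, and repeat in the two remaining intervals. Every element is eventually used. Each interval so obtained is defined by at most two elements, which form an early tuple. By Lemma~\ref{L:shape}, the tree of splittings has finitely many subtrees and can be computed. It yields the required regular term.

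\section{A connectivity function}

The index is not submodular. We replace it by a function which, for graphs, is a sum of cut-ranks. Take indeterminates $t_{x,i}$ for $x\in V$ and $i\in[r]$. For a finite set $F\subseteq V$, an atomic type $\sigma$ and distinct $l,l'\in[r]$, define an $F\times F$ matrix over $\mathbb Q(t)$ by
\[
H^F_{\sigma,l,l'}(x,y):=\sum_{\substack{a\in F^r,\ R(a)=\sigma\\ a_l=x,\ a_{l'}=y}}\ \prod_{i\neq l,l'}t_{a_i,i}.
\]
We let
\[
\rho_F(X):=\sum_{\sigma,l,l'}\operatorname{rank}H^F_{\sigma,l,l'}[F\cap X,F-X],\qquad \rho(X):=\sup_F\rho_F(X).
\]

\begin{prop}\label{P:rho}\leavevmode
\begin{enumerate}
\item We have $\rho(X)=\rho(V-X)$. Both $\rho(X\cap Y)+\rho(X\cup Y)$ and $\rho(X-Y)+\rho(Y-X)$ are at most $\rho(X)+\rho(Y)$.
\item For each $n$, the property $\rho(X)\leq n$ is first-order expressible. It holds if $X$ agrees on each finite set with some $Y$ such that $\rho(Y)\leq n$. In particular, it is preserved by unions and intersections of chains.
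\item A family of sets has bounded index if and only if $\rho$ is bounded on it.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Exchanging $l$ and $l'$ transposes the matrix, which gives symmetry. For any square matrix $H$, the function $X\mapsto\operatorname{rank}H[X,X^c]$ is submodular (see \cite{OS}). Setting indeterminates to $0$ shows that $\rho_F(X)$ increases with $F$, so submodularity passes to $\rho$. The last inequality follows by complementing $Y$.

(2) If $\rho(X)>n$, choose nonzero minors of total order $n+1$ and a nonzero monomial in each. Their rows, columns and indeterminates involve a set $F$ of at most $r(n+1)$ elements, and $\rho_F(X)>n$. Since $\rho_F(X)$ depends only on $S[F]$ and $F\cap X$, the assertions follow.

(3) Group the terms of $H^F_{\sigma,l,l'}[F\cap X,F-X]$ according to the $X$-class of the restriction of $a$ to its entries in $X$. Each group is a matrix of rank at most $1$. So the index bounds $\rho$. For the converse we use the following fact.

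\smallskip\noindent\textbf{Claim.} \emph{Let $\psi:W_1\times\dots\times W_s\to U$ be a multilinear map of finite-dimensional $\mathbb Q$-spaces. If every linear map obtained by fixing all arguments but one has rank at most $n$, then the values of $\psi$ span a space of dimension at most $(n+1)^s$.}
\smallskip

The case $s=1$ is clear. By induction, each $w\in W_s$ gives a linear map $f_w$ on $W_1\otimes\dots\otimes W_{s-1}$ of rank at most $d:=(n+1)^{s-1}$. Choose $f_w$ of maximum rank. Every $f_{w'}$ maps its kernel into its image, since otherwise $f_w+\varepsilon f_{w'}$ would have larger rank for almost all $\varepsilon$ (an argument of Flanders \cite{Fla}). A complement of the kernel is spanned by at most $d$ pure tensors, and each contributes at most $n$ dimensions as $w'$ varies. The total is at most $d+dn$, which proves the claim.

Assume $\rho(X)\leq n$. Fix $F$, $\sigma$ and a nonempty proper subset $I$ of $[r]$. Let $M$ be the $0/1$ matrix of the relation $R(a\cup b)=\sigma$, with $a\in(F\cap X)^I$ and $b\in(F-X)^{[r]-I}$. It defines a multilinear form $\Phi$ in vectors $u_l$, $l\in I$, and $w_{l'}$, $l'\notin I$. Fixing all arguments but $u_l$ and $w_{l'}$ gives a specialization of $H^F_{\sigma,l,l'}[F\cap X,F-X]$, hence a matrix of rank at most $n$.

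Fix all the $u$'s but $u_l$, and apply the claim to the map sending the $w$'s to a linear form in $u_l$. It shows that $u_l\mapsto\Phi(u,\cdot)$ has rank at most $n':=(n+1)^r$. A second application, to $u\mapsto\Phi(u,\cdot)$, shows that $M$ has rank at most $(n'+1)^r$. So its number of distinct rows is bounded independently of $F$.
\end{proof}

In particular, having bounded index is preserved by Boolean operations and by unions and intersections of chains.

\section{Tame partitions}

From now on, $S$ is regular. A \emph{partition} always means a partition of $V$ whose equivalence relation is definable and whose parts have bounded index. A union of parts is \emph{saturated}. If $X$ is regular, saturated and of finite index, then $\cP|X$ consists of the parts of $\cP$ contained in $X$, together with $V-X$ if it is not empty.

\subsection{Tameness and matchings}

\begin{defi}[Tame partition]
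A set is \emph{thin} for $\cP$ if it is regular and has a finite intersection with each part. The partition $\cP$ is \emph{tame} if, for every expansion $S'$ and every thin set $Z$, there is $m$ such that $(B,Z')\equiv_m(S',Z)$ implies $B[Z']\simeq S'[Z]$.
\end{defi}

Our goal is to show that the partition into singletons is tame. Finite partitions are tame. Tameness is preserved by coarsening, and it is unaffected by merging finitely many parts. By (C3), in proofs of tameness we may rename the expansion $S$, and assume that $Z$ and finitely many definable relations belong to its signature. The sets $Z\cap P$ have bounded size by Lemma~\ref{L:shape}.

\begin{defi}[Markings and matchings]\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A \emph{marking} of $\cP$ is a tuple of sets that selects, in each part $P$, one partial tuple from each $P$-equivalence class. There is one set for each name and each coordinate. A marking names all parts, and by Rabin's theorem a regular one exists.
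\item Let $X$ be saturated and named. Let $Y$ be a structure with the signature of $S\nm X$, divided into parts. An \emph{$n$-matching} between $S\nm X$ and $Y$ is a bijection $P\mapsto P'$ between their parts, together with namings of these parts, such that:
\begin{enumerate}[label=(\roman*)]
\item $S\nm P\equiv_n Y\nm{P'}$ for each $P$,
\item two partial tuples whose components in corresponding parts have the same names also have the same name in $S\nm X$ and in $Y$.
\end{enumerate}
Here $a,a'$ are $P'$-equivalent if $a\cup b$ and $a'\cup b$ have the same name in $Y$ for all partial tuples $b$ in $Y-P'$. For $X=V$ we speak of a matching between $S$ and $Y$.
\end{enumerate}
\end{defi}

Two observations will be used repeatedly. First, an $n$-matching implies $S\nm X\equiv_nY$, as one sees by playing the game separately in each part. So if corresponding parts have the same theories, then so do $S\nm X$ and $Y$. Second, if $Z$ is thin and in the signature, and $n$ is large, then (i) gives isomorphisms between the finite named structures on $Z\cap P$ and $Z\cap P'$. By (ii), their union is an isomorphism between the restrictions of $S\nm X$ and $Y$ to $Z$.

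\begin{lem}\label{L:match}
Let $\cP|X$ be tame, its parts in $X$ being defined in $S\nm X$ by a formula with regular parameters $\bar W$. For each $n$ there is $m$ with the following property. If $(Y,\bar W')\equiv_m(S\nm X,\bar W)$, then there is an $n$-matching between $S\nm X$ and $Y$, divided into parts by the same formula.
\end{lem}

\begin{proof}
Expand $S$ by $X$, by $\cP|X$, by a regular marking of the parts in $X$, and by colours recording the $n$-types of these named parts. Choose a finite set $F\subseteq V-X$ containing completions that separate the $X$-classes, and give each of its elements its own colour. The marked elements and $F$ form a thin set $Z$.

For large $m$, the structure $Y$ has corresponding sets that make it equivalent, to any prescribed depth, to the expanded $S\nm X$. Substitute it for $X$ and apply (C1) and tameness. We obtain an isomorphism between the restrictions to $Z$, which fixes $F$. It gives a bijection of parts satisfying (i). The name of a partial tuple does not change when each of its components is replaced by its marked representative. The name of the resulting tuple is determined by its relations with $F$. This gives (ii).
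\end{proof}

\begin{lem}[Gluing]\label{L:glue}
Let $\cQ$ be a tame partition coarser than $\cP$. If $\cP|Q$ is tame for each $Q\in\cQ$, then $\cP$ is tame.
\end{lem}

\begin{proof}
Let $Z$ be thin for $\cP$, with $Z,\cP,\cQ$ in the signature. The structures $S\nm Q$ have finitely many isomorphism types. By Lemma~\ref{L:match}, there is thus a single $n$ such that $Y\equiv_nS\nm Q$ implies that the restrictions of $Y$ and $S\nm Q$ to $Z$ are isomorphic. By the same lemma, every $B\equiv_mS$ has an $n$-matching with $S$ relative to $\cQ$, if $m$ is large. The union of the isomorphisms obtained in the matched parts is the required one.
\end{proof}

\subsection{Unordered parts}

\begin{lem}\label{L:free}
If the saturated sets of $\cP$ have bounded index, then $\cP$ is tame.
\end{lem}

\begin{proof}
Let $Z$ be thin, with $\cP$ in the signature. We show that $S[Z]$ is $\MSf$-definable. Call the nonempty sets $Z\cap P$ \emph{blocks}, and enumerate each of them. Choose disjoint finite unions of blocks $I,J$ that maximize the number of classes of partial tuples in $I$ with respect to completions in $J$. The hypothesis bounds this number. Colour each other block by the atomic type of its enumeration over $I\cup J$.

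Let $P,P'$ have the same colour, and let $a$ be a total tuple avoiding $P'$. Let $a'$ result from $a$ by moving the entries in $P$ to the corresponding elements of $P'$. The restrictions of $a$ and $a'$ to their entries in $I\cup P\cup P'$ are not distinguished by completions in $J$. If $R(a)\neq R(a')$, we could add $P,P'$ to $I$ and the blocks of the remaining entries to $J$, and get more classes. Hence $R(a)=R(a')$.

Give private colours to the blocks in $I\cup J$ and to those whose colour occurs finitely often. Every other colour occurs infinitely often, so there are spare blocks through which entries can be moved. It follows that $R(a)$ depends only on the colours of the blocks of the entries, their places in these blocks, and which entries share a block. An $\MSf$ sentence can assert that there are enumerations and a colouring that obey this finite table, each colour occurring once or infinitely often as prescribed. It determines $S[Z]$.
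\end{proof}

\subsection{Linearly ordered parts}

Suppose that the parts of $\cP$, now called \emph{positions}, have a definable linear order whose initial segments have bounded index. For a position $p$, let $p^-$ be the union of the earlier positions and let $p^+:=p^-\cup p$. The next lemma is a variant of known codings of additive labellings of linear orders (cf.\ \cite{Col}).

\begin{lem}\label{L:code}
There are a regular marking, a regular colouring of the positions, and namings of all sets $p^-$ and $p^+$, with the following properties.
\begin{enumerate}
\item The colour of $p$ determines $S\nm p$ up to isomorphism. It also determines the name of $a\cup b$ in $p^+$ as a function of the names of $a$ in $p^-$ and of $b$ in $p$.
\item For $p<q$, let $h_{pq}$ map the name of a tuple in $p^+$ to its name in $q^-$. Then $h_{pq}$ is determined by the colours of $p$ and $q$, and by which sets $C$, in a fixed list of sets of positions that are unions of colour classes, either contain the interval $[p,q]$ or avoid it.
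\end{enumerate}
\end{lem}

We call these data a \emph{code}. The coloured positions form an arrangement. Choosing a regular transversal shows that it is regular, so Theorem~\ref{T:HT} applies to it.

\begin{proof}
Choose arbitrary namings. For names $\alpha,\beta$ and positions $p<q$, let $M(p,q)\in GF(2)$ indicate whether $h_{pq}(\alpha)=\beta$. The map $h_{pq}$ factors through the names at any intermediate cut. Hence, across every cut, $M$ has rank at most some fixed $\nu$. We claim that
\[
M(p,q)=\sum_{i=1}^{2\nu}a_i(p)\,b_i(q)\,[p\sim_iq]
\]
for some functions $a_i,b_i$ and equivalence relations $\sim_i$ with convex classes.

By compactness we may assume that there are finitely many positions. Take $M(p,q)=1$ with $p$ minimal and then $q$ maximal. For $p\leq p'<q'\leq q$, subtract $M(p',q)M(p,q')$ from $M(p',q')$. Across a cut between $p$ and $q$, this is a pivot operation, which lowers the rank by one. Across other cuts nothing changes. By iterating, we write $M$ as a sum of products $a(p')b(q')$ supported by intervals, each cut lying in at most $\nu$ of the intervals. Each position lies in at most $2\nu$ of them, so they split into $2\nu$ families of disjoint intervals. This proves the claim.

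For each $\sim_i$, colour its classes black and white so that no interval meeting two classes is monochromatic. To do so, alternate colours along consecutive classes. Then treat in turn the countably many pairs of classes between which the order of classes is dense, each time giving opposite colours to two intermediate classes not yet coloured. If $C$ is the set of black positions, then $p\sim_iq$ holds if and only if $[p,q]$ is contained in $C$ or avoids it.

The colour of a position now records its membership in these sets, the values $a_i,b_i$, and the table required in (1). From a marking and such colours, an MS formula computes the names in $p^-$ and $p^+$ of every partial tuple, by following its at most $r$ components. A formula can state that the results are namings. So the marking and the colours can be chosen regular. Finally, add the isomorphism type of $S\nm p$ to the colour of $p$, using Lemma~\ref{L:shape}.
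\end{proof}

\begin{prop}\label{P:lin}
A partition is tame if its parts have a definable linear order whose initial segments have bounded index.
\end{prop}

\begin{proof}
Fix $n$. If $B\equiv_mS$ with $m$ large, then $B$ has a code with the same tables, in which each colour determines the same $n$-type as in $S$. Moreover, the arrangement of this code satisfies the sentence of Theorem~\ref{T:HT}. An isomorphism of the two arrangements is an $n$-matching, because $R$ is computed from the code in the same way on both sides.
\end{proof}

For a family $\cD$ of subsets of $V$, write $x\preceq y$ if every member of $\cD$ containing $y$ contains $x$. The classes of this quasi-order are the \emph{atoms} of $\cD$. Quasi-orders of this kind are used to describe sets of low rank in \cite{LowRank}.

\begin{prop}\label{P:lat}
Let $\cD$ be a definable family, closed under binary unions and intersections, on which $\rho\leq i$. Then $\rho\leq i$ on all down-sets of $\preceq$, and the partition into atoms is tame.
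\end{prop}

\begin{proof}
Let $X$ be a down-set, and let $F$ be a finite set meeting both $X$ and its complement. For $x\in F\cap X$ and $y\in F-X$, some member of $\cD$ contains $x$ and not $y$. A union of intersections of these members agrees with $X$ on $F$. Hence $\rho(X)\leq i$.

Let ${\downarrow}x:=\{z\mid z\prec x\}$. If ${\downarrow}x_1,\dots,{\downarrow}x_s$ are pairwise incomparable under inclusion, then no $x_l$ belongs to their union, which is a down-set. So $s$ is bounded by (C2).

Put two elements in the same \emph{group} if they have the same set ${\downarrow}x$, and order the groups by inclusion of these sets. By Dilworth's theorem, the groups can be partitioned into finitely many chains $C_1,\dots,C_e$. By Rabin's theorem, the unions of these chains can be taken regular. Associate with a group $G$ the sequence of the sets $\{G'\in C_l\mid G'\leq G\}$, for $l=1,\dots,e$. Comparing these sequences lexicographically defines a linear extension of the order of groups. Its initial segments are down-sets of $\preceq$. By Proposition~\ref{P:lin}, the partition into groups is tame.

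Within a group, every union of atoms is a difference of two down-sets. Lemmas~\ref{L:free} and~\ref{L:glue} complete the proof.
\end{proof}

\section{Generalized trees of parts}

Let $\cP$ be a partition, and let $\cL$ be a definable laminar family of saturated sets of bounded index. We write $P(x)$ for the part containing $x$.

\begin{defi}[Nodes, segments and lines]\label{D:tree}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $P(x)=P(y)$, we let $N(x,y):=P(x)$. Otherwise, $N(x,y)$ is the intersection of the members of $\cL\cup\{V\}$ containing $x$ and $y$, and is called a \emph{node}. In that case, $D(x,y)$ is the union of $P(x)$ and of the members of $\cL$ containing $x$ but not $y$. A node $N$ is partitioned into its \emph{children}, the sets $D(x,y)$ such that $N(x,y)=N$. The \emph{partition at $N$} consists of its children and of $V-N$, if nonempty.
\item A \emph{segment} is a nonempty set $X$ such that $N(x,y)\subseteq X$ for all $x,y\in X$. For $b\in X$, it is the union of the chain of sets $N(x,b)$, $x\in X$. So segments form a laminar family of bounded index. Parts, nodes, children and $V$ are segments.
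\item Let $b$ belong to a segment $X$. The \emph{hanging segments} of $(X,b)$ are the sets $D(x,b)$ for $x\in X-P(b)$. Together with $P(b)$ and $V-X$, they form the partition $\Lambda(X,b)$. The \emph{line} of $(X,b)$ has the following positions: first $P(b)$, then the sets $N(x,b)-D(b,x)$ ordered by inclusion of the nodes $N(x,b)$, and last $V-X$, which we allow to be empty.
\end{enumerate}
\end{defi}

The nodes and the parts form a join-tree, whose lines may be dense.

\begin{thm}\label{T:tree}
If the partition at every node is tame, then $\cP$ is tame.
\end{thm}

The rest of this section is devoted to the proof. We put $\cP$, the relation $z\in N(x,y)$ and a thin set $Z$ in the signature of $S$.

For each regular segment $X$ and each $b\in X$, the partition $\Lambda(X,b)$ is tame. Indeed, the positions of the line form a tame partition by Proposition~\ref{P:lin}. The restriction of $\Lambda(X,b)$ to a position is either finite or coarser than the partition at a node. So Lemma~\ref{L:glue} applies.

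\subsection{Basic segments}

A segment is \emph{basic} if it is $V$, or has the form $D(x,y)$ with $y\lhd z$ for all $z\in D(x,y)$. We point it by its first element. The lines of basic segments play the role of the structuring of \cite{Cou17}. We need three facts.
\begin{itemize}
\item By Lemma~\ref{L:shape}, the named pointed basic segments have finitely many isomorphism types.
\item The hanging segments of a pointed basic segment are basic. If we repeatedly pass to the hanging segment containing a given element $x$, the first elements increase and never exceed $x$. So, after finitely many steps, the first element lies in $P(x)$.
\item If we start this process from $V$, with $x$ the first element of a segment $E$, all segments obtained contain $E$. Hence $E$ is an initial segment of the line of a basic segment with the same first element. That basic segment is unique.
\end{itemize}

Being basic is not MS expressible in general, and arbitrary segments may have infinitely many theories: consider the initial segments of $\omega$. The following proposition overcomes this difficulty.

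\begin{prop}\label{P:isol}
For some $m$, the named segments having the $m$-type of a named basic segment have only finitely many theories.
\end{prop}

For each isomorphism type of pointed basic segment, fix a code of its line, with private colours for the first and last positions, and an expression denoting the arrangement of this code. Transport them to the other segments of that type. By Lemma~\ref{L:code}, the context $[p^-,q^-]$ is determined up to isomorphism by the coloured interval $[p,q]$.

Each subexpression $v^\omega$ gives rise to factors $v_0v_1v_2\cdots$ of the line, where each $v_i$ is a copy of $v$. We call them \emph{runs}. A segment $E$, viewed as an initial segment of its basic line, \emph{ends at level $n$} of a run if it contains everything before $v_n$ but not all of $v_n$. The runs in which $E$ ends are nested, and their number is bounded. The \emph{height} of $E$ is the largest of its levels, or $0$ if there is none. Basic segments have height $0$.

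\begin{lem}\label{L:height}
For each $h$, the named segments of height at most $h$ have finitely many isomorphism types.
\end{lem}

\begin{proof}
The corresponding prefixes of the arrangements have finitely many isomorphism types, by induction on the expressions. Indeed, a nonempty prefix of $v^{\omega^*}$ is $v^{\omega^*}$ followed by a prefix of $v$. A nonempty prefix of a shuffle is that shuffle followed by a prefix of one of its arguments. For $\omega$-powers we use the bound $h$.

The prefix determines $S[E]$. By Lemma~\ref{L:code}(2), it also determines an equivalence with finitely many classes that refines $E$-equivalence. The class of a partial tuple with last position $p$ is given by its name in $p^+$, the colour of $p$, and the sets $C$ that contain or avoid all positions of $E$ from $p$ on. This leaves finitely many possibilities for $S\nm E$.
\end{proof}

Given a run, choose a position of $v$, let $p_i$ be its copy in $v_i$, and let $D_i:=p_i^-$, named by the code. All contexts $[D_i,D_{i+1}]$ are isomorphic to one context $c$. A segment ending at level $n\geq1$ lies between $D_{n-1}$ and $D_{n+1}$.

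\begin{lem}\label{L:run}
Suppose that the structures $S\nm{D_i}$ have pairwise distinct theories. Then there are $m$ and $\ell$ such that no segment ending in this run at a level greater than $\ell$ has the $m$-type of a named basic segment.
\end{lem}

\begin{proof}
Let $b$ be the first element of the $D_i$.

\smallskip\noindent\textbf{Claim 1.} \emph{For some $\mu$, there are no $x,y$ such that $c^2\equiv_\mu xc^3y$.}
\smallskip

Choose $n$ so that the $n$-type determines the theory among the named basic segments and the named parts of $\cP$. Let $\mu$ be given by Lemma~\ref{L:match} for $n$ and $\Lambda(D_2,b)$. Suppose that $c^2=xc^3y$ in the semigroup of $\mu$-types, and let $\pi\geq1$ make all $\pi$-th powers idempotent. Iterating $c^2=x\,c^2(cy)$ gives $c^2=c^2(cy)^\pi$. So $c^2=c\,c^2z$ for some $z$, and iterating this equality gives $c^2=c^\pi c^2$.

Hence $(S\nm{D_2},b)\equiv_\mu(S\nm{D_{2+\pi}},b)$, and these structures have an $n$-matching. All the matched sets are basic segments or $P(b)$, so corresponding ones have the same theories. Then so do $S\nm{D_2}$ and $S\nm{D_{2+\pi}}$, a contradiction. This proves Claim 1.

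\smallskip
Say that a segment $E$ is \emph{far below} a segment $D$ if there are named segments $E',E''$ with $E\subseteq E'\subseteq E''\subseteq D$ and $[E',E'']\equiv_\mu c^3$. A \emph{successor} of $D$ is a nonempty set that is the union of all segments far below $D$ containing some given element. The successors of $D$ are pairwise disjoint segments, and one formula defines them in $S\nm D$, for all $D$.

\smallskip\noindent\textbf{Claim 2.} \emph{For some $h$, all successors of segments of height at most $h$ have height at most $h$.}
\smallskip

Let $q$ be the depth of the formula ``$D'$ is a successor of $D$'', and let $h$ exceed the size of the semigroup of $q$-types of contexts with two distinguished sets. Suppose that $D$ has height at most $h$, and that a successor $D'$ of $D$ ends at a level $n>h$ of some run. Let $E_i$ and $d$ be the segments and the context associated with that run. The segment $D$ contains the whole run, since otherwise it would end there at a level at least $n$.

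Write $S$, with $D$ and $D'$ distinguished, as
\[
S\nm{E_0}\ d^{\,n-1}\ [E_{n-1},E_{n+1}]\ [E_{n+1},V].
\]
For some $\pi\geq1$ we have $d^{\,n-1}\equiv_qd^{\,n-1+\pi}$, with both distinguished sets full. Let $D''$ be obtained by moving the end of $D'$ up by $\pi$ copies in the run. In the analogous factorization for $D$ and $D''$, the second factor is $d^{\,n-1+\pi}$. The last two factors are isomorphic to those above, by shifting the run. By (C1), $D''$ is also a successor of $D$. But it strictly contains $D'$, a contradiction. This proves Claim 2.

\smallskip
Let $D$ be a segment with $D_i\subseteq D\subsetneq D_{i+1}$ and $i\geq3$. Then $D_{i-3}$ is far below $D$. No segment containing $D_{i-1}$ is far below $D$, by Claim 1 applied to $[D_{i-1},D_{i+1}]=c^2$. So the successor $D'$ of $D$ containing $b$ satisfies
\[
D_{i-3}\subseteq D'\subseteq D_{i-1}.
\]
Write $S\nm D=S\nm{D_{i-3}}\,c^2\,[D_{i-1},D]$. By (C1), the trace of $D'$ on the middle factor depends only on types of bounded depth of the two outer factors. Hence there is a finite set $\Pi$ of factorizations $c^2=pp'$, independent of $D$ and $i$, such that $S\nm{D'}=S\nm{D_{i-3}}\,p$ for one of them.

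Let $\tau$ be the number of theories of named segments of height at most $h$, which is finite by Lemma~\ref{L:height}. Let $\ell:=3\tau|\Pi|+5$. Choose $n$ so that the $n$-type determines the theory among these segments and the finitely many structures $S\nm{D_i}\,p$ with $i\leq\ell$ and $pp'\in\Pi$. Consider the following property of a segment $X$:
\begin{quote}
every segment reached from $X$ by finitely many successor steps has, for each naming, the $n$-type of a named segment of height at most $h$.
\end{quote}
It is expressible in $S\nm X$. Indeed, a finite descending chain of segments can be specified by its last member and by the union of every other difference of consecutive members. By Claim 2, the property holds for basic segments. So, for $m$ large, it holds for every segment $E$ having the $m$-type of a named basic segment.

Suppose that such an $E$ ends in our run at a level greater than $\ell$, and follow the successors containing $b$. At each step, the number $i$ above decreases by $1$, $2$ or $3$. So it takes more than $\tau|\Pi|$ values between $3$ and $\ell$. For two of them, $i\neq i'$, the same factorization $pp'$ occurs, and $S\nm{D_{i-3}}\,p$ and $S\nm{D_{i'-3}}\,p$ have the same theory. Multiplying by $p'$ shows that $S\nm{D_{i-1}}$ and $S\nm{D_{i'-1}}$ have the same theory, a contradiction.
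\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:isol}]
We prove the following by induction on $d$. There are $m$ and $h$ such that every named segment with the $m$-type of a named basic segment has the theory of a named segment whose levels in its $d$ outermost runs are at most $h$. For large $d$, Lemma~\ref{L:height} then gives the result.

Assume this for $d$, and consider the next run in which such a segment ends. The prefix preceding that run has height at most $h$. If we use a fixed position in each subexpression $v$, the pair $(S\nm{D_0},c)$ therefore has finitely many possible isomorphism types. This pair determines the named segments ending at each positive level of the run. So it suffices to treat one pair.

If the $S\nm{D_i}$ have distinct theories, Lemma~\ref{L:run} bounds the level, after $m$ is increased. Otherwise $S\nm{D_i}$ and $S\nm{D_{i'}}$ have the same theory for some $i<i'$. By (C1), a level greater than $i'$ can then be lowered by $i'-i$ without changing the theory or the levels in the other runs.
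\end{proof}

\subsection{The back-and-forth construction}

\begin{proof}[Proof of Theorem~\ref{T:tree}]
Let $\cR$ be a finite set of representatives of the named pointed basic segments, closed under renaming and including $V$. Take $m_0$ so large that the $m_0$-type of a named part $P$ determines its restriction to $Z$ and tells that it is a single part. By Lemma~\ref{L:match}, choose $m_1\geq m_0$ such that a pointed structure with the $m_1$-type of a member $(X,b)$ of $\cR$ has an $m_0$-matching with it, relative to $\Lambda(X,b)$.

Call a named segment \emph{admissible} if it has the $m_0$-type of a segment of $\cR$. Call $y$ \emph{good} in a named segment $Y$ if $(Y,y)$ has the $m_1$-type of a member of $\cR$. Neither notion depends on the naming. Call a segment $X$ \emph{fair} if, for each $x\in X$, there are $y_0,\dots,y_s$ such that $y_0$ is good in $X$, each $y_{l+1}$ is good in $D(x,y_l)$, and $y_s\in P(x)$. This is a reachability condition on elements, so it depends only on the $m_2$-type of $S\nm X$, for some $m_2>m_1$.

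If $m_0$ is large enough, the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item The segments of $\cR$ are fair, and their hanging segments are admissible.
\item A named segment having the $m_0$-type of a segment of $\cR$ also has its $m_2$-type.
\end{enumerate}
Condition (a) follows from the facts on basic segments, and (b) from Proposition~\ref{P:isol}. Condition (b) is expressed by a sentence, since a naming is specified by representative tuples. Take $m\geq m_2$ so large that every $B\equiv_mS$ satisfies (b) and the properties of nodes and segments stated in Definition~\ref{D:tree}. In $S$ and in $B$, all admissible segments are then fair.

We construct successively finer $m_0$-matchings between $S$ and $B$. Each matched pair is either a pair of single parts, which we call \emph{finished}, or a pair of admissible segments. We start with the pair formed by the two domains.

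Let $(X,Y)$ be an unfinished pair. By (b), its two members have the same $m_2$-type. So, for each good element on one side, there is an element on the other side such that the resulting pointed structures $(X,x)$ and $(Y,y)$ have the same $m_1$-type. Both have an $m_0$-matching with the same member of $\cR$, hence with each other. We replace $(X,Y)$ by the pairs of this matching. The result is an $m_0$-matching between $S$ and $B$ of the required form, by (a).

By fairness, finitely many such steps put any prescribed element of $S$ or $B$ into a finished pair. We do this for all elements in turn. Every tuple is covered by finished pairs at some finite stage. So the finished pairs form an $m_0$-matching between all parts of $S$ and all parts of $B$. It induces an isomorphism between the restrictions to $Z$.
\end{proof}

\section{Regular structures}

Let $\rho$ be the connectivity function of the regular structure $S$. By (C3) and Proposition~\ref{P:rho}, there is $k$ such that $\rho(V\cap w\Delta)\leq k$ for all $w$.

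\subsection{Induction on connectivity}

\begin{defi}[Connected and narrow partitions]\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A saturated set is \emph{small} if it contains finitely many parts, and \emph{large} otherwise. A partition is \emph{$j$-connected} if $\rho(X)\geq j$ whenever $X$ and $V-X$ are large.
\item A partition is \emph{narrow} if, for each nonprincipal ultrafilter $\cU$ on its set of parts and each small set $F$, there is a saturated set $Y$ that belongs to $\cU$, avoids $F$ and satisfies $\rho(Y)\leq k$. Here we identify a saturated set with its set of parts.
\end{enumerate}
\end{defi}

The partition into singletons is $0$-connected. It is narrow because the finitely many cones at any given depth cover all but finitely many elements.

\begin{lem}\label{L:narrow}
Let $\cP$ be narrow and $j$-connected. Let $\cQ$ be a coarser partition, each part $Q$ of which is either a part of $\cP$, or a large set with large complement such that $\rho(Q)=j$. Then $\cQ$ is narrow.
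\end{lem}

\begin{proof}
The words small and large refer to $\cP$. Let $\cU$ be a nonprincipal ultrafilter on $\cQ$ and let $\mathcal F\subseteq\cQ$ be finite. For each $Q$, choose an ultrafilter $\cU_Q$ on the parts of $\cP$ in $Q$, nonprincipal if $Q$ is large. The sets $Y$ such that $\{Q\mid Y\cap Q\in\cU_Q\}\in\cU$ form a nonprincipal ultrafilter on $\cP$. For each large $Q\in\mathcal F$, choose a finite set $F_Q$ with $\rho_{F_Q}(Q)=j$. Take $Y$ in this ultrafilter, with $\rho(Y)\leq k$, avoiding the sets $F_Q$ and the small members of $\mathcal F$.

We treat the large parts $Q$ one after another. If $Q\notin\mathcal F$ and $Y\cap Q$ is large, we replace $Y$ by $Y\cup Q$. Otherwise we replace it by $Y-Q$. In the first case $\rho(Y\cap Q)\geq j$. In the second case $\rho(Q-Y)\geq j$, because $Q-Y$ is large or agrees with $Q$ on $F_Q$. By Proposition~\ref{P:rho}(1), $\rho(Y)$ does not increase. The limit set is $\cQ$-saturated, belongs to $\cU$ and avoids $\mathcal F$. Its value of $\rho$ is at most $k$ by Proposition~\ref{P:rho}(2).
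\end{proof}

\begin{prop}\label{P:main}
For $0\leq j\leq k+1$, every narrow $j$-connected partition $\cP$ is tame.
\end{prop}

\begin{proof}
We use downward induction on $j$, and we may assume that $\cP$ is infinite.

\medskip\noindent\emph{The case $j=k+1$.} The sets $Y$ provided by narrowness are large, so their complements are small. Hence there is a least $i$ such that every small set is contained in a small set with $\rho\leq i$. By minimality, there is a small set $F$ all of whose small supersets have $\rho\geq i$. By submodularity, the small supersets of $F$ with $\rho=i$ are closed under union and intersection. They cover $V$, so the atoms of this family are small. Proposition~\ref{P:lat} and Lemma~\ref{L:glue} show that $\cP$ is tame.

\medskip\noindent\emph{The case $j\leq k$.} If $\cP$ is $(j+1)$-connected, the induction hypothesis applies. Otherwise, choose a regular large set $X_0$ with large complement and $\rho(X_0)=j$. By Lemma~\ref{L:glue} and symmetry, it suffices to show that $\cP|X_0$ is tame.

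A \emph{cluster} is a large set $Y\subseteq X_0$ with $\rho(Y)\leq j$. Then $\rho(Y)=j$. Proposition~\ref{P:rho}(1) and $j$-connectedness give, for clusters $Y$ and $Y'$:
\begin{enumerate}[label=(U\arabic*)]
\item if $Y\cap Y'$ is large, then $Y\cap Y'$ and $Y\cup Y'$ are clusters;
\item if $Y-Y'$ and $Y'-Y$ are large, then both are clusters.
\end{enumerate}
A cluster $D$ is \emph{tight} if it has no proper subcluster $D'$ with $D-D'$ small. If $D$ is tight and $Y$ is any cluster, then:
\begin{enumerate}[label=(U\arabic*),start=3]
\item each of $D\cap Y$ and $D-Y$ is empty or large.
\end{enumerate}
Indeed, if one of these two sets is small, the other is a cluster by (U1) or (U2). By (U3), a cluster that is a union of tight clusters is tight. This applies to the union of two intersecting tight clusters, and to the union of a chain of them.

Call a tight cluster \emph{strong} if it overlaps no tight cluster. The strong clusters and $X_0$ form a definable laminar family of bounded index. We apply Theorem~\ref{T:tree} to this family and to $\cP|X_0$. Let $N$ be a node and $\cN$ the partition at $N$. We must show that $\cN$ is tame, and we may assume that $N$ has infinitely many children. Then $N$ is contained in $X_0$ and is a cluster.

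The property of overlapping no tight cluster is preserved by unions and intersections of chains. So $N$ overlaps no tight cluster, and each child is either a part of $\cP$ or a strong cluster. In the latter case we call the child \emph{heavy}. Consequently:
\begin{enumerate}[label=(U\arabic*),start=4]
\item a tight cluster contained in $N$ but in no child is a union of children, and it is not strong unless it equals $N$.
\end{enumerate}
An \emph{$\cN$-cluster} is a cluster that is a union of children of $N$. A union of children is \emph{plain} if every tight cluster contained in it lies within one child.

\smallskip\noindent\textbf{Claim 1.} \emph{If $U$ is a regular plain $\cN$-cluster, then $\cN|U$ is tame.}
\smallskip

Let $U_0:=U$. As long as $U_\alpha$ is a cluster that is not tight, let $U_{\alpha+1}$ be a proper subcluster with $U_\alpha-U_{\alpha+1}$ small. Take intersections at limit ordinals. The process stops at a countable ordinal $\lambda$, with $U_\lambda$ tight or small. By (U3), no element of a heavy child is ever removed, so all the $U_\alpha$ are unions of children.

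If $U_\lambda$ is tight, it is a single child, and we let $W:=U_\lambda$. If it is small, then $\lambda$ is a limit ordinal. We then let $W$ consist of one part from each set $U_\alpha-U_{\alpha+1}$, for $\alpha$ in a cofinal $\omega$-sequence.

In both cases $W$ is large. By (U1), the family of $\cN$-clusters $Y\subseteq U$ with $W-Y$ small is closed under union and intersection. It contains every large $U_\alpha$. So each of its atoms in $U$ consists of finitely many children. By Rabin's theorem, some regular large set $W$ has this last property too. Proposition~\ref{P:lat} and Lemma~\ref{L:glue} prove Claim 1.

\smallskip\noindent\textbf{Claim 2.} \emph{Let $W$ be a regular $\cN$-cluster and let $\cD_W$ be the family of $\cN$-clusters containing $W$. If $X\subseteq N-W$ is a regular union of atoms of $\cD_W$, of finite index, then $\cN|X$ is tame.}
\smallskip

By (U1), Proposition~\ref{P:lat} applies to $\cD_W$. By Lemma~\ref{L:glue}, it suffices to treat a single atom $K$. Let $Y_1$ be the down-set generated by $K$, and let $Y_0:=Y_1-K$. Both are down-sets between $W$ and $N$, so both belong to $\cD_W$.

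We first show that $K$ is plain. Otherwise, let $D$ be a maximal tight cluster in $K$ that lies in no child. By (U4), it overlaps a tight cluster $D'$, which is then an $\cN$-cluster and meets $K$. There are three cases.
\begin{itemize}
\item If $D'$ meets $Y_0$, then $D'\cup Y_0\in\cD_W$ by (U3) and (U1). This set meets $K$, so it contains $K$. Hence $K\subseteq D'$.
\item If $D'$ avoids $Y_0$ and is not contained in $Y_1$, then $Y_1-D'\in\cD_W$ by (U3) and (U2). This set omits an element of $K$, so it avoids $K$. Again $K\subseteq D'$.
\item Otherwise $D'\subseteq K$.
\end{itemize}
The first two cases contradict the overlap. The third contradicts maximality, since $D\cup D'$ is tight. So $K$ is plain.

Every $\cN$-cluster in $K$ is contained in a maximal $\cN$-cluster in $K$. Let $M$ be a maximal one. For any other maximal one $M'$, the set $M\cap M'$ is small by (U1), and $M-M'$ is a cluster by (U2). Moreover, $M'$ is the only maximal one containing $M'-M$, so it is defined from a parameter lying outside $M$. By (C2), there are only finitely many sets $M\cap M'$. Let $M^\circ$ be $M$ minus their union. Then $M-M^\circ$ is small, and $M^\circ$ is an $\cN$-cluster by (U1). The sets $M^\circ$ are pairwise disjoint and cover all heavy children in $K$.

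Let $\cQ$ consist of the sets $M^\circ$, the remaining parts of $\cP$ in $K$, and the two sets $Y_0$ and $V-Y_1$. This partition is definable, and it is narrow by Lemma~\ref{L:narrow}. We check that it is $(j+1)$-connected. Suppose that $U$ and its complement are unions of infinitely many parts of $\cQ$, and that $\rho(U)\leq j$. After complementing we may assume $U\subseteq Y_1$, so that $U$ is an $\cN$-cluster. If $Y_0\subseteq U$, then $U$ is a member of $\cD_W$ that splits the atom $K$, which is impossible. Otherwise $U\subseteq K$, so $U$ lies in some $M$. But $M$ contains only finitely many parts of $\cQ$.

By the induction hypothesis, $\cQ$ is tame, and hence so is $\cQ|K$. Each $\cN|M^\circ$ is tame by Claim 1. Lemma~\ref{L:glue} shows that $\cN|K$ is tame, which proves Claim 2.

\smallskip
We conclude by distinguishing three cases.
\begin{itemize}
\item \emph{The only $\cN$-cluster is $N$.} Then no child is heavy and $\cN$ is $(j+1)$-connected. It is narrow by Lemma~\ref{L:narrow}, hence tame by the induction hypothesis.
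\item \emph{Some tight cluster $W\subsetneq N$ lies in no child.} By (U4), it overlaps a tight $\cN$-cluster $W''$. We choose both regular. By (U1)--(U3), $W':=W''-W$ and $W\cup W'$ are $\cN$-clusters. So $W$ is a union of atoms of $\cD_{W'}$, and $N-W$ is a union of atoms of $\cD_W$. Claim 2 applies to both sets.
\item \emph{Otherwise}, choose a regular $\cN$-cluster $W\subsetneq N$. It is plain. Claim 1 applies to $W$, and Claim 2 to $N-W$.
\end{itemize}
In the last two cases, $\cN$ is tame by Lemma~\ref{L:glue}.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{T:main}
The following properties of a tree-like structure $S$ are equivalent:
\begin{enumerate}
\item $S$ is regular,
\item $S$ is $\MSf$-definable.
\end{enumerate}
Furthermore, a sentence characterizing a regular structure can be computed from the formulas that define this structure in $\Delta$.
\end{thm}

\begin{proof}
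(1)$\Rightarrow$(2). By Proposition~\ref{P:main}, the partition into singletons is tame, and $V$ is thin for it.

(2)$\Rightarrow$(1). This is the argument of \cite{Tho86,Cou17}. Let $\varphi$ characterize $S$, and let fixed formulas define $S$ in $\Delta$ from parameters $\bar W$. The set of tuples $\bar W$ for which these formulas define a model of $\varphi$ is nonempty and MS definable in $\Delta$. It contains a regular tuple, and this tuple defines a structure isomorphic to $S$.

It remains to check that, in each proof of tameness, $m$ can be computed. The number $k$ is found by search. Every case distinction in Proposition~\ref{P:main} is the truth of a sentence in a regular structure, and every regular parameter is supplied by Rabin's theorem. Lemma~\ref{L:glue} uses its hypothesis for finitely many representative parts, computed by Lemma~\ref{L:shape}. In Lemma~\ref{L:free}, we search for a true sentence of the form described there. Proposition~\ref{P:lin} is effective by Theorem~\ref{T:HT}.

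In Theorem~\ref{T:tree}, enumerate the numbers $m_0$ and the finite sets $\cR$ of named pointed basic segments that include $V$ and are closed under renaming. For each choice, compute $m_1$ and $m_2$, and decide the requirement on $m_0$ and Conditions (a) and (b). The back-and-forth construction uses nothing else, and we have proved that some choice passes the test. In particular, Proposition~\ref{P:isol} serves only to ensure termination.
\end{proof}

\begin{cor}\label{C:iso}
The isomorphism problem for regular structures is decidable. In particular, it is decidable for prefix-recognizable graphs. More generally, one can decide whether a regular structure is isomorphic to a structure given by a decision procedure for its $\MSf$ theory.
\end{cor}

\begin{proof}
Compute the sentence characterizing the first structure and test it in the second.
\end{proof}

\begin{cor}
In a regular structure, the orbit of each tuple under automorphisms is defined by a computable $\MSf$ formula.
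\end{cor}

\begin{proof}
Apply Theorem~\ref{T:main} to the structure with this tuple distinguished.
\end{proof}

\begin{cor}
A regular structure in which an MS formula with set parameters defines a linear order is the unique countable model of an MS sentence.
\end{cor}

\begin{proof}
Quantify the parameters existentially, assert that they define a linear order, and use this order to express finiteness.
\end{proof}

The generalized trees of \cite{Cou17,Cou22} are defined from their terms by MS formulas. So they are tree-like, and those denoted by regular terms are regular in our sense. The definability and decidability theorems of these articles are thus instances of the above results.

\section{Conclusion}

We have shown that regularity and $\MSf$-definability coincide for all tree-like structures. The hypotheses cannot simply be dropped. The finiteness predicate is needed already for an infinite set without relations. The grid $\mathbb N\times\mathbb N$ with its two successors is MS definable, but it is not regular, because its theory is undecidable. Corollary~\ref{C:iso} applies when one structure is regular and the other is, for example, the value of an algebraic term. It fails when both are algebraic, since isomorphism of the lexicographic orderings of deterministic context-free languages is $\Sigma^1_1$-complete \cite{KLL13}.

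Three questions are not settled here. Our algorithm gives no elementary complexity bound. We have not characterized the regular structures that are definable without the finiteness predicate. Finally, our results concern single structures, and leave open the question of \cite{Cou17} on recognizable \emph{sets} of generalized trees.

\begin{thebibliography}{99}
\bibitem{Blu01} A. Blumensath, Prefix-recognisable graphs and monadic second-order logic, Technical Report AIB-2001-06, RWTH Aachen, 2001.
\bibitem{Blu04} A. Blumensath, Axiomatising tree-interpretable structures, \emph{Theory Comput. Syst.} 37 (2004), 3--27.
\bibitem{Blu06} A. Blumensath, A model-theoretic characterisation of clique width, \emph{Ann. Pure Appl. Logic} 142 (2006), 321--350.
\bibitem{BGP} M. Boja\'nczyk, M. Grohe and M. Pilipczuk, Definable decompositions for graphs of bounded linear cliquewidth, \emph{LICS 2018}, 135--144.
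\bibitem{LowRank} M. Boja\'nczyk, M. Pilipczuk, W. Przybyszewski, M. Soko{\l}owski and G. Stamoulis, Low rank MSO, preprint, 2025.
\bibitem{CW} B. Clark and G. Whittle, Tangles, trees, and flowers, \emph{J. Combin. Theory Ser. B} 103 (2013), 385--407.
\bibitem{Col} T. Colcombet, On factorisation forests, arXiv:cs/0701113, 2007.
\bibitem{Cou89} B. Courcelle, The definability of equational graphs in monadic second-order logic, \emph{ICALP 1989}, LNCS 372, 207--221.
\bibitem{Cou17} B. Courcelle, Algebraic and logical descriptions of generalized trees, \emph{Log. Methods Comput. Sci.} 13(3:7) (2017).
\bibitem{Cou22} B. Courcelle, Order-theoretic trees: monadic second-order descriptions and regularity, \emph{Fund. Inform.} 186 (2022), 89--120.
\bibitem{Fla} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.
\bibitem{Hei} S. Heilbrunner, An algorithm for the solution of fixed-point equations for infinite words, \emph{RAIRO Inform. Th\'eor.} 14 (1980), 131--141.
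\bibitem{HO} P. Hlin\v{e}n\'y and S. Oum, Finding branch-decompositions and rank-decompositions, \emph{SIAM J. Comput.} 38 (2008), 1012--1032.
\bibitem{KLL10} D. Kuske, J. Liu and M. Lohrey, The isomorphism problem for $\omega$-automatic trees, arXiv:1004.0610, 2010.
\bibitem{KLL13} D. Kuske, J. Liu and M. Lohrey, The isomorphism problem on classes of automatic structures with transitive relations, \emph{Trans. Amer. Math. Soc.} 365 (2013), 5103--5151.
\bibitem{Mak} J. Makowsky, Algorithmic uses of the Feferman--Vaught theorem, \emph{Ann. Pure Appl. Logic} 126 (2004), 159--213.
\bibitem{OS} S. Oum and P. Seymour, Approximating clique-width and branch-width, \emph{J. Combin. Theory Ser. B} 96 (2006), 514--528.
\bibitem{OSW} J. Oxley, C. Semple and G. Whittle, The structure of the 3-separations of 3-connected matroids, \emph{J. Combin. Theory Ser. B} 92 (2004), 257--293.
\bibitem{Sie} S. Siebertz, Definable decompositions for graphs of bounded cliquewidth, arXiv:2611.36387, 2026.
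\bibitem{Tho86} W. Thomas, On frontiers of regular trees, \emph{RAIRO Inform. Th\'eor. Appl.} 20 (1986), 371--381.
\bibitem{Tho90} W. Thomas, Automata on infinite objects, in \emph{Handbook of Theoretical Computer Science}, Vol.~B, Elsevier, 1990, 133--191.
\end{thebibliography}

\end{document}
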